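\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cv}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\piu}{\pi_{\rm u}}
\newcommand{\pip}{\pi_{\rm u}^{\rm pal}}
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title[Uniformly dense hypergraphs and digraphs]{Uniformly dense hypergraphs and digraphs: an elementary proof}
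\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform Tur\'an density $\pi_{\rm u}(F)$ of a $3$-graph $F$ is the threshold edge density which, when imposed on all vertex sets of linear size, forces a copy of $F$. Lin, Wang, Zhou and Zhou found conditions, expressed through digraphs, under which $\pi_{\rm u}(F)$ equals $(r-2)/(r-1)$ or its square, and showed that these conditions can be met. Their proof relies on Lamaison's palette theorem, and hence on the hypergraph regularity method, and on a palette classification theorem.

We prove these results in full from scratch. A weak approximation of Frieze--Kannan type and Ramsey's theorem replace the hypergraph regularity and counting lemmas, and give a short proof of the palette theorem itself. The pigeonhole principle replaces the classification theorem, and gives an explicit $3$-graph on $3r$ vertices with uniform Tur\'an density $(r-2)/(r-1)$ for every $r\ge3$.
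\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an problems with a uniformity condition}
Tur\'an's theorem~\cite{Turan} determines the largest number $\ex(n,K_r)$ of edges in a $K_r$-free graph on $n$ vertices. In particular, $2\,\ex(n,K_r)\le\frac{r-2}{r-1}n^2$. For $3$-uniform hypergraphs, or $3$-graphs, Erd\H os and S\'os~\cite{ES} proposed a version of this problem in which the edges must be evenly spread. A $3$-graph $H$ on $n$ vertices is \emph{uniformly $(d,\mu)$-dense} if every vertex set $U$ spans $e(U)\ge d\binom{|U|}3-\mu n^3$ edges. The \emph{uniform Tur\'an density} $\piu(F)$ is the supremum of those $d\in[0,1]$ such that, for every $\mu>0$, there are arbitrarily large $F$-free uniformly $(d,\mu)$-dense $3$-graphs. The two original questions are now settled: $\piu(K_4^{(3)-})=1/4$ by~\cite{GKV,RRS}, and $\piu(K_4^{(3)})=1/2$ by~\cite{Bucic,KKLLSW}.

Lower bounds come from the following notion, which goes back to R\"odl~\cite{Rodl} and Reiher~\cite{Reiher}.

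\begin{definition}
A \emph{palette} $\cp=(\cc,\ca)$ consists of a finite nonempty set $\cc$ of colors and a set $\ca\subseteq\cc^3$ of admissible triples. Its \emph{density} is $d(\cp)=|\ca|/|\cc|^3$. A $3$-graph $F$ is \emph{$\cp$-colorable} if, for some linear order $\prec$ on $V(F)$ and some $\varphi:\binom{V(F)}2\to\cc$, every edge $u\prec v\prec w$ has $(\varphi(uv),\varphi(uw),\varphi(vw))\in\ca$. We write $\pip(F)$ for the supremum of $d(\cp)$ over the palettes $\cp$ for which $F$ is not $\cp$-colorable.
\end{definition}

Two palettes with color set $[k]$ will be needed. The palette $\cq_k$ admits the triples $(a,b,c)$ with $a\ne b$, and $\cq_k^2$ admits those with $a\ne b$ and $b\ne c$. Their densities are $\frac{k-1}k$ and $(\frac{k-1}k)^2$.

\subsection{Digraphs and their palettes}
Digraphs may contain opposite arcs, but have no loops unless we say so. Let $A(D)$ be the arc set of $D$, and let $\ex(n,D)$ be the largest number of arcs in a $D$-free digraph on $n$ vertices. Lin, Wang, Zhou and Zhou~\cite{LWZZ} call an $r$-vertex digraph $D$ \emph{$r$-good} if $\ex(n,D)=2\,\ex(n,K_r)$ for all $n$. Brown and Harary~\cite{BH} showed that tournaments have this property. We use only its consequence
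\begin{equation}\label{eq:good}
\ex(n,D)\le\frac{r-2}{r-1}\,n^2\qquad\text{for all }n.
\end{equation}

Take as colors the vertices of $D$ and a new color $c_{ab}$ for each ordered pair of vertices. The \emph{left palette} $\cq_D^L$ admits the triples $(a,b,c_{ab})$ with $(a,b)\in A(D)$. The \emph{right palette} $\cq_D^R$ admits the triples $(c_{ab},a,b)$ with $(a,b)\in A(D)$. Let $\cq_{D,D'}$ be the union of $\cq_D^L$ and $\cq_{D'}^R$ on disjoint color sets. Finally, $T_r$ is the transitive tournament on $[r]$, with arcs $(a,b)$ for $a<b$.

\subsection{Our results}
We give a simpler proof of the main theorem of~\cite{LWZZ} and of the accompanying existence theorem.

\begin{theorem}[{\cite[Theorem 1.6]{LWZZ}}]\label{thm:main}
Let $r\ge3$, and let $D$ and $D'$ be $r$-good digraphs, or more generally any digraphs satisfying~\eqref{eq:good}. If a $3$-graph $F$ is $\cq_{D,D'}$-colorable and is not $\cq_{r-1}$-colorable, then $\piu(F)=\frac{r-2}{r-1}$.
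\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{LWZZ}}]\label{thm:exist}
Let $r\ge3$, and let $D$ and $D'$ be digraphs with underlying graph $K_r$. Then some $\cq_{D,D'}$-colorable $3$-graph is not $\cq_{r-1}$-colorable.
\end{theorem}

Our construction for Theorem~\ref{thm:exist} yields small examples.

\begin{corollary}\label{cor:explicit}
Let $r\ge3$ and let $U_1,U_2,U_3$ be disjoint $r$-sets. Let $F_r$ consist of all triples with one vertex in $U_i$ and two in $U_{i+1}$ for some $i$ modulo $3$. Then $\piu(F_r)=\frac{r-2}{r-1}$.
\end{corollary}

The squared values take little extra work.

\begin{theorem}[{\cite[Theorems 1.9 and 1.10]{LWZZ}}]\label{thm:square}
Let $r\ge3$.
\begin{enumerate}
\item If $F$ is $\cq_{T_r}^L$-colorable and is not $\cq_{r-1}^2$-colorable, then $\piu(F)=(\frac{r-2}{r-1})^2$.
\item Such a $3$-graph $F$ exists.
\end{enumerate}
\end{theorem}

In~\cite{LWZZ}, Theorems~\ref{thm:main} and~\ref{thm:exist} are brief deductions from two substantial results. We assume neither of them.

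\begin{itemize}
\item[(1)] The first is Lamaison's theorem~\cite{Lamaison} that $\piu=\pip$. Its proof starts from Reiher's reduction~\cite[Theorem 3.3]{Reiher}, which rests on the hypergraph regularity lemma and its counting lemma. The extension to all uniformities in~\cite{LSWZ} takes the same route. We show instead that a dense model with independent pair colors contains $F$ with a density $\delta>0$ that \emph{does not depend on the number of colors}. So it is enough to approximate a $3$-graph by such a model with a fixed additive error, and a plain energy increment does this.

\item[(2)] The second is the classification theorem of Kr\'al', Ku\v cer\'ak, Lamaison and Tardos~\cite{KKLT}, whose proof uses Szemer\'edi's regularity lemma and random constructions. (An alternative using large linear hypergraphs is sketched in~\cite[Section 5]{LWZZ}.) We use only the fact that the first vertex of a $\cq_{r-1}$-colored $3$-graph has an $(r-1)$-colorable link.
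\end{itemize}

Section~\ref{sec:palette} proves that $\piu=\pip$. Section~\ref{sec:density} deduces Theorem~\ref{thm:main} and Theorem~\ref{thm:square}(i), keeping the passage from palettes to digraphs used in~\cite{LWZZ}. Section~\ref{sec:exist} contains the constructions, and Section~\ref{sec:remarks} some remarks.

\section{Uniform Tur\'an density and palettes}\label{sec:palette}

\begin{theorem}[Lamaison~\cite{Lamaison}]\label{thm:palette}
Every $3$-graph $F$ with at least one edge satisfies $\piu(F)=\pip(F)$.
\end{theorem}

Our proof quotes two textbook results. Ramsey's theorem~\cite{Ramsey} says that, for all $k,q,m$ and all large $N$, every $q$-coloring of the $k$-subsets of $[N]$ is constant on the $k$-subsets of some $m$-set. The bounded differences inequality~\cite{McD} says that if $X$ is a function of $k$ independent variables, each affecting its value by at most $b$, then $\Prb(X\le\E X-t)\le\exp(-2t^2/(kb^2))$ for $t>0$.

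\subsection{Preparation}
All random variables take finitely many values. Pairs and triples of indices are written in increasing order unless stated otherwise. For an array $z=(z_{ij})$, a function $w$ of three variables and a $3$-graph $G$ on a set of indices, put
\[
w_G(z)=\prod_{ijk\in E(G)}w(z_{ij},z_{ik},z_{jk}).
\]

Let $H$ be a $3$-graph on $V$, and let $h:V^3\to\{0,1\}$ be the symmetric indicator function of its edges. Choose $v_1,v_2,\ldots\in V$ independently and uniformly, and put $t(G,H)=\E\prod_{ijk\in E(G)}h(v_i,v_j,v_k)$. Given a partition $\cv$ of $V$ and a coloring $\chi$ of $V^2$, the \emph{type} of $(u,v)\in V^2$ is the triple formed by the class of $u$, the class of $v$ and $\chi(u,v)$. We use the following notation.
\begin{itemize}
\item $V_i$ is the class of $v_i$, and $x_{ij}$ is the type of $(v_i,v_j)$.
\item $y_{ij}$ is the type of a fresh uniformly random pair in $V_i\times V_j$. Given the classes $V_1,V_2,\dots$, these pairs are chosen independently.
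\item $w(x_{12},x_{13},x_{23})=\E[h(v_1,v_2,v_3)\mid x_{12},x_{13},x_{23}]$, and $w=0$ on triples of types that do not occur.
\end{itemize}

The first lemma lets us replace $H$ by $w$ and $y$. It is the weak regularity argument of Frieze and Kannan~\cite{FK}, run on two levels. Weak partitions of this kind were used for hypergraph limits by Zhao~\cite{Zhao}.

\begin{lemma}\label{lem:model}
For all $f\ge3$ and $\eps>0$ there is $M$ such that, for every $3$-graph $H$, one can choose $\cv$ and $\chi$ with $|\cv|\le M$ so that the arrays $x=(x_{ij})_{i<j\le f}$ and $y=(y_{ij})_{i<j\le f}$ satisfy
\begin{enumerate}
\item $|t(G,H)-\E w_G(x)|\le\eps$ for every $3$-graph $G$ on $[f]$;
\item $|\E\Psi(x)-\E\Psi(y)|\le\eps$ for every function $\Psi$ with values in $[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\bar g$ is the conditional expectation of $g$ with respect to a partition, call $\E\bar g^2$ the \emph{energy} of $g$. Let $\tilde g$ correspond to a finer partition, and let $u$ be constant on its cells with $|u|\le1$. Then
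\begin{equation}\label{eq:energy}
\E\tilde g^2-\E\bar g^2=\E(\tilde g-\bar g)^2\ge\bigl(\E[(\tilde g-\bar g)u]\bigr)^2=\bigl(\E[(g-\bar g)u]\bigr)^2.
\end{equation}
Start with one class and one color, and refine as follows for as long as (i) or (ii) fails.

Suppose that (i) fails. Write $\bar h(v_1,v_2,v_3)=w(x_{12},x_{13},x_{23})$, and replace the factors $h$ in $t(G,H)$ by $\bar h$ one at a time. For some edge, the replacement changes the expectation by more than $\eps/f^3$. Fix the vertices outside this edge so that this remains true. Every other factor depends on at most two of the three free vertices, so after renaming them we have
\[
\bigl|\E\bigl[(h-\bar h)(v_1,v_2,v_3)\,u_{12}(v_1,v_2)\,u_{13}(v_1,v_3)\,u_{23}(v_2,v_3)\bigr]\bigr|>\eps/f^3
\]
for some $u_{ij}:V^2\to[0,1]$. The expectation is linear in each $u_{ij}$, so we may take these functions to be $\{0,1\}$-valued. Replace $\chi$ by $(\chi,u_{12},u_{13},u_{23})$. By~\eqref{eq:energy}, the energy of $h$ grows by at least $\eps^2/f^6$. This energy lies in $[0,1]$ and never decreases when $\cv$ or $\chi$ is refined. Hence there are at most $K=f^6/\eps^2$ such steps, and $\chi$ never has more than $q=8^K$ colors.

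Suppose that (ii) fails. Let $g_a:V^2\to\{0,1\}$ indicate the color $a$, and let $\bar g_a$ be its conditional expectation with respect to the products of two classes. Summing over all arrays $(a_{ij})$ of colors gives
\[
\E\Psi(x)-\E\Psi(y)=\sum_{(a_{ij})}\E\Bigl[\Psi\bigl((V_i,V_j,a_{ij})_{ij}\bigr)\Bigl(\prod_{ij}g_{a_{ij}}(v_i,v_j)-\prod_{ij}\bar g_{a_{ij}}(v_i,v_j)\Bigr)\Bigr].
\]
There are at most $q^{f^2}$ terms. Apply the same replacement argument to a term of largest absolute value, now fixing all but two vertices. We obtain a color $a$, a function $\psi$ with $|\psi|\le1$, and $u_1,u_2:V\to\{0,1\}$ such that
\[
\bigl|\E\bigl[(g_a-\bar g_a)(v_1,v_2)\,\psi(V_1,V_2)\,u_1(v_1)\,u_2(v_2)\bigr]\bigr|>\eta:=\eps/(f^2q^{f^2}).
\]
Split each class into at most four according to $(u_1,u_2)$. The sum of the energies of the $g_a$ is at most $\sum_a\E g_a=1$, and by~\eqref{eq:energy} it grows by at least $\eta^2$. So at most $\eta^{-2}$ such steps occur while $\chi$ stays the same. The process therefore stops, with $|\cv|\le4^{(K+1)/\eta^2}$.
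\end{proof}

The next two lemmas concern independent variables only. They follow Lamaison's plan~\cite{Lamaison} of choosing colors in rounds, and the Ramsey argument with three intervals is adapted from his. Where he samples a batch of colors in each round and maintains three families of estimates by concentration, we sample one color and follow one conditional expectation for each triple. We also keep track of the probability of success.

\begin{lemma}\label{lem:round}
For all $m\ge3$ and $\gamma\in(0,1]$ there are $N$ and $\delta>0$ with the following property. Let $(y_{ij})_{i<j\le N}$ be independent random variables. For each $k\in[N]\setminus\{i,j\}$, let $Y_{ij}^k$ be a function of $y_{ij}$ with values in $[-1,1]$ and mean $0$. Then there is an $m$-set $I\subseteq[N]$ such that, with probability at least $\delta$,
\[
Y_{jk}^i+Y_{ik}^j+Y_{ij}^k\ge-\gamma\qquad\text{for all }i<j<k\text{ in }I.
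\]
\end{lemma}

\begin{proof}
Put $\beta=\gamma/7$ and $L=\lceil2m/\beta\rceil$. Let $\Lambda$ be the set of integer multiples of $\beta$ in $[-2,1]$, and put $p=\beta/(4\cdot8^L|\Lambda|^3)$. For $\lambda\in\Lambda^3$, a set $I\subseteq[N]$ and $i<j$ in $I$, let $\ce_\lambda(I,i,j)$ be the event that every $k\in I\setminus\{i,j\}$ satisfies
\[
Y_{ij}^k\ge\lambda_1\ \text{ if }k<i,\qquad Y_{ij}^k\ge\lambda_2\ \text{ if }i<k<j,\qquad Y_{ij}^k\ge\lambda_3\ \text{ if }j<k.
\]
This event depends only on $y_{ij}$. Color each $m$-set $I=\{i_1<\dots<i_m\}$ by the set of all $(\lambda,a,b)$ with $\Prb(\ce_\lambda(I,i_a,i_b))\ge p$. For $N$ large in terms of $m$ and $\gamma$, Ramsey's theorem gives a monochromatic set $J$ of size $3L+2$. Split it as $J_1<i<J_2<j<J_3$, where $|J_1|=|J_2|=|J_3|=L$.

The variable $Z=\frac1L\sum_{k\in J\setminus\{i,j\}}Y_{ij}^k$ has mean $0$ and is at most $3$. Hence $\Prb(Z\ge-\beta)\ge\beta/(3+\beta)\ge\beta/4$. When $Z\ge-\beta$, keep in each $J_t$ the $m$ indices $k$ with the largest values $Y_{ij}^k$, and round the smallest kept value down to $\lambda_t\in\Lambda$. The average of $Y_{ij}^k$ over $J_t$ is at most $\lambda_t+\beta+2m/L\le\lambda_t+2\beta$, so
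\begin{equation}\label{eq:lambda}
\lambda_1+\lambda_2+\lambda_3\ge-7\beta=-\gamma.
\end{equation}
Moreover, $\ce_\lambda(J',i,j)$ holds for the set $J'$ formed by $i$, $j$ and the kept indices. There are at most $8^L|\Lambda|^3$ possible pairs $(J',\lambda)$. So one fixed pair satisfies both~\eqref{eq:lambda} and $\Prb(\ce_\lambda(J',i,j))\ge p$.

For any $a<b$ in $[m]$, some $m$-subset of $J'$ has $i$ and $j$ in positions $a$ and $b$. Thus the common color of the $m$-subsets of $J$ contains $(\lambda,a,b)$ for all $a<b$. Take any $m$-set $I\subseteq J$. The events $\ce_\lambda(I,i_a,i_b)$ are independent, so they all hold with probability at least $\delta=p^{m^2}$. When they do, each sum in the statement is at least $\lambda_1+\lambda_2+\lambda_3\ge-\gamma$.
\end{proof}

\begin{lemma}\label{lem:count}
For every $3$-graph $F$ with an edge, every $m\ge|V(F)|$ and every $\gamma\in(0,1]$, there are $N$ and $\delta>0$ with the following property. Let $y=(y_{ij})_{i<j\le N}$ have independent entries, let $w$ take values in $[0,1]$, and put $\rho_{ijk}=\E w(y_{ij},y_{ik},y_{jk})$. If every $m$-subset of $[N]$ contains a triple with $\rho_{ijk}\ge\pip(F)+4\gamma$, then
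\[
\sum_G\E w_G(y)\ge\delta,
\]
where $G$ runs over the copies of $F$ with vertices in $[N]$.
\end{lemma}

\begin{proof}
Put $s=\lceil3/\gamma\rceil$. Choose $N_s$ so that every $2^{s^3}$-coloring of the triples of an $N_s$-set has a monochromatic $m$-set. For $t=s,\dots,1$, let $N_{t-1}$ and $\delta_t$ be given by Lemma~\ref{lem:round} for $N_t$ and $\gamma/s$. Put $N=N_0$. Take independent copies $y^1,\dots,y^s$ of $y$, and let
\[
S_{ijk}=s^{-3}\sum_{a,b,c\in[s]\text{ distinct}}w(y_{ij}^a,y_{ik}^b,y_{jk}^c).
\]
Then $\E S_{ijk}\ge(1-3/s)\rho_{ijk}\ge\rho_{ijk}-\gamma$.

Expose $y^1,\dots,y^s$ in turn, starting with $I_0=[N]$. Suppose that $y^1,\dots,y^{t-1}$ and an $N_{t-1}$-set $I_{t-1}$ are fixed. Each summand of $S_{ijk}$ involves at most one entry of $y^t$. So exposing $y^t$ changes the conditional expectation of $S_{ijk}$ by a sum of three functions, of $y_{jk}^t$, $y_{ik}^t$ and $y_{ij}^t$ respectively, each with mean $0$ and values in $[-1,1]$. Lemma~\ref{lem:round} gives an $N_t$-set $I_t\subseteq I_{t-1}$ in which, with conditional probability at least $\delta_t$, all these changes are at least $-\gamma/s$. Hence, with probability at least $\delta_1\cdots\delta_s$, all triples in $I_s$ satisfy $S_{ijk}\ge\rho_{ijk}-2\gamma$.

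When this happens, color each triple in $I_s$ by the set
\[
\ca_{ijk}=\{(a,b,c)\in[s]^3:w(y_{ij}^a,y_{ik}^b,y_{jk}^c)\ge\gamma\}.
\]
Note that $|\ca_{ijk}|/s^3\ge S_{ijk}-\gamma\ge\rho_{ijk}-3\gamma$. All triples of some $m$-set receive the same color $\ca$. By hypothesis the palette $([s],\ca)$ has density greater than $\pip(F)$, so it colors $F$. Place $F$ in this $m$-set in the order given by the coloring. We obtain a copy $G$ of $F$ and a map $\varphi:\binom{[N]}2\to[s]$ with $w_G(y^\varphi)\ge\gamma^{|E(F)|}$, where $y^\varphi=(y_{ij}^{\varphi(ij)})$.

For each fixed $\varphi$, the array $y^\varphi$ has the same distribution as $y$. Therefore
\[
s^{\binom N2}\sum_G\E w_G(y)=\E\sum_{G,\varphi}w_G(y^\varphi)\ge\delta_1\cdots\delta_s\,\gamma^{|E(F)|}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:palette}}

\begin{proof}[Proof of the lower bound]
This is the usual random construction~\cite{Rodl,Reiher}. Suppose that $F$ is not $\cp$-colorable. Color the pairs of $[n]$ independently and uniformly with the colors of $\cp$, and take as edges the triples whose colors are admissible. This $3$-graph is $F$-free. For a fixed set $U$, the number $e(U)$ has mean $d(\cp)\binom{|U|}3$, and each pair affects it by at most $n$. So the $3$-graph fails to be uniformly $(d(\cp),\mu)$-dense with probability at most $2^n\exp(-4\mu^2n^2)=o(1)$. Hence $\piu(F)\ge d(\cp)$.
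\end{proof}

\begin{proof}[Proof of the upper bound]
Suppose that $d:=\pip(F)+7\gamma<\piu(F)$ for some $\gamma>0$. Put $f=|V(F)|$ and $m=\max\{f,\lceil3/\gamma\rceil\}$, and take $N$ and $\delta$ from Lemma~\ref{lem:count}. Choose $\eps>0$ with
\[
3\eps N^f<\delta/2\qquad\text{and}\qquad N\eps+N^3\eps/\gamma\le1/2.
\]
Take $M$ from Lemma~\ref{lem:model} and put $\kappa=\eps/M$. There is an $F$-free uniformly $(d,\mu)$-dense $3$-graph $H$ on $n$ vertices with $f^2/n\le\eps$ and $6\mu+3/n\le\gamma\kappa^3$. Apply Lemma~\ref{lem:model} to $H$, and consider $V_1,\dots,V_N$ and $y=(y_{ij})_{i<j\le N}$. Any $f$ indices, taken in increasing order, give a subarray with the same distribution.

For each copy $G$ of $F$ in $[N]$ we have $t(G,H)\le f^2/n\le\eps$, since only choices with a repeated vertex contribute. Lemma~\ref{lem:model} gives $\E w_G(y)\le3\eps$, and so
\begin{equation}\label{eq:few}
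\sum_G\E w_G(y)<\delta/2.
\end{equation}

For arbitrary $i,j,k$, let $d_{ijk}$ be the average of $h$ over $V_i\times V_j\times V_k$. For $i<j<k$, put $\rho_{ijk}=\E[w(y_{ij},y_{ik},y_{jk})\mid V_i,V_j,V_k]$. Types record the classes, so $d_{123}=\E[w(x_{12},x_{13},x_{23})\mid V_1,V_2,V_3]$. Apply Lemma~\ref{lem:model}(ii) to
\[
\Psi(z)=\operatorname{sgn}(d_{123}-\rho_{123})\,w(z_{12},z_{13},z_{23}),
\]
where the sign is evaluated at the classes recorded in $z$. This gives $\E|d_{123}-\rho_{123}|\le\eps$. Also $\Prb(|V_i|<\kappa n)\le M\kappa=\eps$. By Markov's inequality and the choice of $\eps$, with probability at least $1/2$ we have
\begin{equation}\label{eq:typical}
|V_i|\ge\kappa n\ \text{ for all }i\le N,\qquad\rho_{ijk}\ge d_{ijk}-\gamma\ \text{ for all }i<j<k\le N.
\end{equation}

Fix classes $V_1,\dots,V_N$ satisfying~\eqref{eq:typical}; they need not be distinct. Given an $m$-set $I\subseteq[N]$, form a random set $U$ by including each vertex $v$ independently with probability
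\[
\frac{\kappa n}m\sum_{i\in I}\frac{\mathbf 1_{V_i}(v)}{|V_i|}\le1.
\]
Then $\E|U|=\kappa n$. Uniform density gives $6e(U)\ge d|U|^3-3n^2-6\mu n^3$, so by convexity
\[
\Bigl(\frac{\kappa n}m\Bigr)^3\sum_{(i,j,k)\in I^3}d_{ijk}=6\,\E e(U)\ge(d-\gamma)(\kappa n)^3.
\]
At most a fraction $3/m\le\gamma$ of the triples in $I^3$ repeat an index, and $d_{ijk}$ is symmetric. Hence some $i<j<k$ in $I$ satisfy $d_{ijk}\ge d-2\gamma$, and so $\rho_{ijk}\ge\pip(F)+4\gamma$.

Given the classes, the entries of $y$ are independent. Lemma~\ref{lem:count} now shows that the conditional expectation of $\sum_Gw_G(y)$ is at least $\delta$ whenever~\eqref{eq:typical} holds. This contradicts~\eqref{eq:few}.
\end{proof}

\section{Proof of the density theorems}\label{sec:density}

As in~\cite{LWZZ}, project a palette $\cp=(\cc,\ca)$ to two digraphs on $\cc$, possibly with loops: each $(a,b,c)\in\ca$ gives an arc $(a,b)$ of $G_L$ and an arc $(b,c)$ of $G_R$. Write $\cq\to\cp$ if some map of colors sends the admissible triples of $\cq$ to admissible triples of $\cp$. In that case every $\cq$-colorable $3$-graph is $\cp$-colorable.

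If $G_L$ has a loop or a copy of $D$, then $\cq_D^L\to\cp$. Indeed, send $V(D)$ to the loop or to the copy, and for each arc $(a,b)$ of $D$ send $c_{ab}$ to a color that completes the image of $(a,b)$ to an admissible triple. In the same way, if $G_R$ has a loop or a copy of $D$, then $\cq_D^R\to\cp$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d(\cp)>\frac{r-2}{r-1}$, then $G_L$ and $G_R$ each have more than $\frac{r-2}{r-1}|\cc|^2$ arcs. By~\eqref{eq:good}, $G_L$ has a loop or a copy of $D$, and $G_R$ has a loop or a copy of $D'$. So $\cq_{D,D'}\to\cp$, and $F$ is $\cp$-colorable. Thus $\pip(F)\le\frac{r-2}{r-1}$, and the palette $\cq_{r-1}$ shows that equality holds. Now apply Theorem~\ref{thm:palette}.
\end{proof}

For the squared values we need an estimate that is proved by induction in~\cite[Lemma 3.1]{LWZZ}. We derive it from a Caro--Wei inequality and a tangent line, a combination used for stars by Lamaison and Wu~\cite{LW}.

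\begin{lemma}\label{lem:squares}
Let $k\ge2$. Every $T_{k+1}$-free digraph on $n$ vertices satisfies $\sum_vd^+(v)^2\le(1-1/k)^2n^3$, and likewise for in-degrees.
\end{lemma}

\begin{proof}
Order the vertices at random, and select those that send an arc to every later vertex. A vertex $v$ is selected with probability $1/(n-d^+(v))$. The selected vertices span a transitive tournament, so there are at most $k$ of them. Hence the numbers $t_v=n/(n-d^+(v))\ge1$ have average at most $k$. For $t\ge1$,
\[
\Bigl(1-\frac1k\Bigr)^2+\frac{2(k-1)}{k^3}(t-k)-\Bigl(1-\frac1t\Bigr)^2=\frac{(t-k)^2\bigl(2(k-1)t-k\bigr)}{k^3t^2}\ge0.
\]
Sum this over $t=t_v$ and use $1-1/t_v=d^+(v)/n$. For in-degrees, reverse all arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}(i)]
The tournament $T_r$ is isomorphic to its reverse, so reversing the order of $V(F)$ shows that $F$ is also $\cq_{T_r}^R$-colorable. If $F$ is not $\cp$-colorable, it follows that $G_L$ and $G_R$ are loopless and $T_r$-free. Count admissible triples by their middle color, as in~\cite{LWZZ}. The Cauchy--Schwarz inequality and Lemma~\ref{lem:squares} give
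\[
|\ca|\le\sum_{b\in\cc}d^-_{G_L}(b)\,d^+_{G_R}(b)\le\Bigl(\frac{r-2}{r-1}\Bigr)^2|\cc|^3.
\]
The palette $\cq_{r-1}^2$ attains this bound, and Theorem~\ref{thm:palette} completes the proof.
\end{proof}

\section{Proof of the existence theorems}\label{sec:exist}

We arrange three graphs cyclically, as in Tur\'an's construction for the tetrahedron, so that every vertex has a link of chromatic number at least $r$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We first find an ordered graph $B(D)$, with vertices labeled by $V(D)$, such that
\begin{enumerate}[label={\upshape(B\arabic*)}]
\item\label{b1} if $v<v'$ are adjacent and have labels $a$ and $b$, then $(a,b)\in A(D)$;
\item\label{b2} $B(D)$ has no proper coloring with $r-1$ colors.
\end{enumerate}
Take the vertex set $[\ell]\times V(D)$, where $\ell=(r-1)^r+1$. Order it by the first coordinate, breaking ties arbitrarily, and label it by the second. Join $(i,a)$ to $(j,b)$ when $i<j$ and $(a,b)\in A(D)$. Then~\ref{b1} holds. In any coloring with $r-1$ colors, two layers $i<j$ are colored identically, and two distinct labels $a,b$ have the same color in these layers. We may name them so that $(a,b)\in A(D)$. The edge joining $(i,a)$ to $(j,b)$ is then monochromatic, which proves~\ref{b2}.

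Let $B_1$, $B_2$, $B_3$ be disjoint copies of $B(D')$, $B(D)$, $B(D)$, respectively. The edges of $F$ are the triples $\{u\}\cup e$ with $u\in V(B_i)$ and $e\in E(B_{i+1})$, for $i$ modulo $3$.

Order the vertices so that $B_1<B_2<B_3$. Give each pair between $B_i$ and $B_{i+1}$ the label of its end in $B_{i+1}$. Give each edge $v<v'$ of $B_i$ with labels $a,b$ the color $c_{ab}$, and color the remaining pairs arbitrarily. By~\ref{b1}, an edge $\{u\}\cup e$ receives a triple $(a,b,c_{ab})$ of $\cq_D^L$ if $u$ lies in $B_1$ or $B_2$, and a triple $(c_{ab},a,b)$ of $\cq_{D'}^R$ if $u$ lies in $B_3$. So $F$ is $\cq_{D,D'}$-colorable.

Suppose that $(\prec,\varphi)$ is a $\cq_{r-1}$-coloring of $F$, and let $u\in V(B_i)$ be the first vertex under $\prec$. Then $v\mapsto\varphi(uv)$ properly colors $B_{i+1}$ with $r-1$ colors, contrary to~\ref{b2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
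For $D=D'=T_r$, the graph $K_r$ labeled $1,\dots,r$ in order already satisfies~\ref{b1} and~\ref{b2}, and the construction gives $F_r$. By Lemma~\ref{lem:squares} and the Cauchy--Schwarz inequality, $T_r$ satisfies~\eqref{eq:good}. So Theorem~\ref{thm:main} applies.
\end{proof}

The last construction places stars on a linear hypergraph, as in~\cite{Lamaison,LWZZ}. Here Ramsey's theorem supplies that hypergraph directly.

\begin{proof}[Proof of Theorem~\ref{thm:square}(ii)]
Let $X=\binom{[R]}{r-1}$, and call the sets $\binom S{r-1}$ with $S\in\binom{[R]}r$ \emph{blocks}. Each block has $r$ points, and two points lie in at most one block. Take $R$ so large that every $3$-coloring of $X$ has a monochromatic block. For each pair of disjoint blocks $K,K'$, add a new vertex $u$ and the edges $\{u\}\cup e$ with $e\in\binom K2\cup\binom{K'}2$. This defines $F$.

Order the new vertices before $X$. For each block $x_1<\dots<x_r$ attached to a new vertex $u$, color $ux_a$ by $a$, and color $x_ax_b$ by $c_{ab}$ for $a<b$. No pair receives two different colors, so $F$ is $\cq_{T_r}^L$-colorable.

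Now consider any order $\prec$ of $V(F)$. Let $x$ be the earliest point that is the last point of some block $K$. Split $X$ into the points before $x$, the point $x$, and the points after $x$. The first two parts contain no block, so the third contains a block $K'$. The vertex $u$ attached to $K$ and $K'$ either precedes all of $K'$ or follows all of $K$. In a $\cq_{r-1}^2$-coloring, the $r$ pairs joining $u$ to that block would have distinct colors. This is impossible with $r-1$ colors.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The criteria for the values $1/27$ and $4/27$ in~\cite[Theorems 1.11 and 1.12]{LWZZ} are deduced there from Theorem~\ref{thm:palette} by short counting arguments. Section~\ref{sec:palette} therefore removes the hypergraph regularity and counting lemmas from those proofs too.

A separate result~\cite[Theorem 1.8]{LWZZ} shows that sums of three tournaments are $r$-good for $r\ge11$. It supplies further digraphs to which Theorem~\ref{thm:main} applies. We have neither used nor reproved it.

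\end{document}
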